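\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bb}{\mathbf}
\newcommand{\ip}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\fp}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[Subword complexity of bracket words]{Bracket words: a short proof of the polynomial bound on subword complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bracket word is a coding of a finitely-valued sequence obtained from real polynomials by taking sums, products and integer parts. Adamczewski and Konieczny proved that the subword complexity of such a word grows at most polynomially, using nilpotent dynamics and additive geometry. We give a one-page proof which needs only linear algebra. We show that the length-$N$ windows of any generalised polynomial are covered by polynomially many linear subspaces of bounded dimension.
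\end{abstract}

\maketitle

\section{Introduction}

A generalised polynomial is a sequence given by a formula in which real polynomials are added, multiplied and rounded down, in any order. Such a sequence may take finitely many values and yet fail to be periodic, as is the case for
\[
	\ip{\sqrt{2}(n+1)} - \ip{\sqrt{2}n}
	\qquad \text{and} \qquad
	\ip{2\fp{\sqrt{2}n\ip{\sqrt{3}n}}}\,.
\]
The infinite words obtained by coding finitely-valued generalised polynomials were named \emph{bracket words} by Adamczewski and Konieczny \cite{AK}. The first example above is Sturmian, so it has just $N+1$ subwords of length $N$. The main result of \cite{AK} says that for every bracket word $\bb a$, the number $p_{\bb a}(N)$ of subwords of length $N$ is polynomially bounded.

\begin{alphatheorem}[{\cite[Thm.\ A]{AK}}]\label{thm:A}
For every bracket word $\bb a$ there is $C>0$ such that $p_{\bb a}(N) = O(N^C)$.
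\end{alphatheorem}

The purpose of this note is to give a short and self-contained proof of Theorem~\ref{thm:A}.

The original proof \cite[Sec.\ 13--15 and App.\ A]{AK} has three stages. First, the theorem of Bergelson and Leibman \cite{BL}, which represents bounded generalised polynomials on nilmanifolds, is used to place all shifts of a sequence in one family with bounded real parameters. Next, an induction scheme for parametric families reduces the problem to counting sequences of the form $\ip{\sum_i \alpha_i h_i}$, with the $h_i$ integer-valued. Finally, these are counted by means of rational approximation, a description of approximate linear relations in terms of lattices (which rests on the discrete John theorem), and a bound on the number of partitions of a finite set by a hyperplane. Konieczny and M\"ullner \cite[Sec.\ 3]{KM} later showed how to pass from unbounded to bounded parameters by structural induction, while relying on \cite{AK} for the count. We are not aware of another proof.

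Our simplification comes from changing what is counted. A window $(g(m),\dots,g(m+N-1))$ of a generalised polynomial $g$ is a vector in $\RR^N$. In general there are infinitely many windows, but we show that they lie in polynomially many subspaces of bounded dimension, each spanned by integer vectors with polynomially bounded entries. This statement can be proved directly from the definition of a generalised polynomial. It places no restriction on the coefficients of a window, so no reduction to bounded parameters is needed. The only other ingredient is the fact that a subspace of small dimension meets few boxes of a grid.

Two of the ideas we use are borrowed. Splitting the coefficients in $\ip{\sum_i \alpha_i h_i}$ into integer and fractional parts is the opening step of \cite[Prop.\ 15.2]{AK}, and the reduction of parameters in \cite{KM} is close in spirit to our induction. The bound on the number of boxes is a form of the classical bound on the number of cells of a hyperplane arrangement. Cell counting is a familiar tool for the complexity of sequences arising from ordinary polynomials; see Arnoux and Mauduit \cite{AM}, Gu and Wei \cite{GW}, Golafshan and Mitrofanov \cite{GM}, and especially Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer \cite[Sec.\ 4.2]{DDMSS}, who treat $\ip{P(n)} \bmod q$ in this way. The statement about subspaces is what lets us carry this method through products and nested brackets.

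\subsection*{Organisation of the paper}
Section~\ref{sec:def} fixes the terminology and illustrates the argument with an example. The whole proof is contained in Sections~\ref{sec:boxes} and~\ref{sec:proof}. In Section~\ref{sec:rmk} we note that it also gives a bound which is uniform in the coefficients.

\section{Definitions and notation}\label{sec:def}

We write $\NN = \{1,2,\dots\}$, $\NN_0 = \NN \cup \{0\}$ and $[N] = \{0,\dots,N-1\}$. The integer and fractional parts of $x \in \RR$ are $\ip{x}$ and $\fp{x}$. Vectors in $\RR^N$ are viewed as maps $[N] \to \RR$, and their products and integer parts are taken coordinatewise.

\subsection{Generalised polynomials and bracket words}
The \emph{generalised polynomial} (GP) maps $\NN_0 \to \RR$ form the smallest family which contains the real polynomials and which, together with $g$ and $h$, contains $g+h$, $gh$ and $\ip{g}$. A word $\bb a = (a_n)_{n=0}^\infty$ over a finite alphabet $\Sigma$ is a \emph{bracket word} if $a_n = c(g(n))$ for some GP map $g$ with finite image and some map $c \colon g(\NN_0) \to \Sigma$. Its \emph{subword complexity} $p_{\bb a}(N)$ is the number of distinct words $a_m a_{m+1} \cdots a_{m+N-1}$ with $m \in \NN_0$.

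The \emph{windows} of length $N$ of a map $g \colon \NN_0 \to \RR$ are the vectors
\[
	\big(g(m+n)\big)_{n \in [N]} \in \RR^N\,, \qquad m \in \NN_0\,.
\]

\subsection{An example}
This subsection serves only as motivation. Consider $g(n) = \sqrt{2}n\ip{\sqrt{3}n}$. For each $m$ we have
\[
	\ip{\sqrt{3}(m+n)} = \ip{\sqrt{3}m} + n + w(n)\,, \quad \text{where } w(n) = \ip{\{\sqrt{3}m\} + \{\sqrt{3}\}n}\,.
\]
Hence the window of $g$ at $m$ is a linear combination of the five integer vectors $1$, $n$, $n^2$, $w(n)$ and $nw(n)$. The coefficients grow with $m$, but the vectors have entries at most $N^2$, and there are only polynomially many possibilities for $w$. Treating $\ip{g}$ and $\ip{2g}$ in the same way costs one more vector each. So every window of $\ip{2\fp{g}} = \ip{2g} - 2\ip{g}$ lies in the span of seven vectors from a list of polynomial length, and each such span contains few vectors with entries in $\{0,1\}$.

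\section{Proof of Theorem~\ref{thm:A}: counting boxes}\label{sec:boxes}

\begin{lemma}\label{lem:boxes}
Let $d,q,N \in \NN$, let $W \subseteq \RR^N$ be a linear subspace of dimension at most $d$, and let $I_1,\dots,I_q \subseteq \RR$ be pairwise disjoint intervals, possibly single points. Then $W$ meets at most $(2qN)^d$ of the boxes $I_{j_0} \times \dots \times I_{j_{N-1}}$.
\end{lemma}

\begin{proof}
Pick a point of $W$ in each box that $W$ meets. Since there are finitely many of these points, we can shrink the $I_j$ to compact intervals without losing any of them. So assume that the $I_j$ are compact, and let $E$ be the set of their endpoints.

If a box $B$ meets $W$, then the polytope $B \cap W$ has a vertex, that is, a point which is the only solution in $W$ to a system of $\dim W$ equations
\[
	x(n) = e\,, \qquad \text{with } n \in [N],\ e \in E\,.
\]
(Indeed, take $x \in B \cap W$ for which $S = \{n : x(n) \in E\}$ is largest. No non-zero $u \in W$ vanishes on $S$, since moving $x$ in the direction $u$ as far as $B$ allows would enlarge $S$. Hence some $\dim W$ of the coordinates in $S$ form a basis of the dual of $W$.) There are at most $(2qN)^d$ such systems, and different boxes, being disjoint, give different vertices.
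\end{proof}

\section{Proof of Theorem~\ref{thm:A}: the induction}\label{sec:proof}

\begin{definition}\label{def:tame}
Let $d \in \NN$. A map $g \colon \NN_0 \to \RR$ is \emph{$d$-tame} if for every $N \geq 2$ there is a set $V \subseteq \ZZ^N$, called a \emph{dictionary}, with the following properties.
\begin{enumerate}
\item[(i)] We have $\abs{V} \leq N^d$, and $\norm{v}_\infty \leq N^d$ for all $v \in V$.
\item[(ii)] Each window of $g$ of length $N$ can be written as $\alpha_1 v_1 + \dots + \alpha_d v_d$, with $\alpha_i \in \RR$ and $v_i \in V$.
\end{enumerate}
\end{definition}

In (ii), both the $\alpha_i$ and the $v_i$ may depend on the window, and the $v_i$ need not be distinct. In particular, a $d$-tame map is $d'$-tame for all $d' \geq d$.

\begin{proposition}\label{prop:tame}
Every GP map $\NN_0 \to \RR$ is $d$-tame for some $d$.
\end{proposition}

\begin{proof}
We follow the inductive definition of a GP map. Throughout, $N \geq 2$.

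\smallskip
\emph{Polynomials.} If $g$ is a polynomial of degree less than $d$, then so is $n \mapsto g(m+n)$. Hence $g$ is $d$-tame, with the dictionary formed by the vectors $(n^i)_{n \in [N]}$, $0 \leq i < d$.

\smallskip
\emph{Sums and products.} Let $g$ and $h$ be $d$-tame, with dictionaries $U$ and $V$. Each window of $g+h$ is a linear combination of $2d$ elements of $U \cup V$, and each window of $gh$ is a linear combination of $d^2$ elements of $\{uv : u \in U,\ v \in V\}$. Both sets consist of at most $N^{2d}$ integer vectors of norm at most $N^{2d}$. Hence $g+h$ and $gh$ are $2d^2$-tame.

\smallskip
\emph{Integer parts.} Let $g$ be $d$-tame, with dictionary $V$. Since $V \subseteq \ZZ^N$, for every window $\sum_{i} \alpha_i v_i$ of $g$ we have
\[
	\ip{\sum_{i=1}^d \alpha_i v_i} = \sum_{i=1}^d \ip{\alpha_i} v_i + \ip{\sum_{i=1}^d \fp{\alpha_i} v_i}\,.
\]
Thus each window of $\ip{g}$ is a linear combination of $d+1$ elements of $V \cup V'$, where
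\[
	V' = \big\{ \ip{t_1 v_1 + \dots + t_d v_d} \,:\, t_i \in [0,1),\ v_i \in V \big\} \subseteq \ZZ^N\,.
\]
The vectors in $V'$ have norm at most $H = dN^d$. To count them, fix $v_1,\dots,v_d$, which can be done in at most $N^{d^2}$ ways. For each resulting $w \in V'$, the cube $w + [0,1)^N$ meets the span of $v_1,\dots,v_d$. Applying Lemma~\ref{lem:boxes} to the $2H+1$ intervals $[k,k+1)$ with $k \in \ZZ$, $\abs{k} \leq H$, we obtain
\[
	\abs{V'} \leq N^{d^2}\big((4H+2)N\big)^d\,.
\]
As $d \leq N^{d-1}$, we have $H \leq N^{2d-1}$ and $(4H+2)N \leq 8N^{2d} \leq N^{5d}$. Therefore $\abs{V \cup V'} \leq N^d + N^{6d^2} \leq N^{7d^2}$, and $\ip{g}$ is $7d^2$-tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $a_n = c(g(n))$, where $g$ is a GP map with finite image $A$, and let $N \geq 2$. By Proposition~\ref{prop:tame}, $g$ is $d$-tame for some $d$, so its windows of length $N$ are covered by at most $N^{d^2}$ subspaces of dimension at most $d$. By Lemma~\ref{lem:boxes}, with the points of $A$ as the intervals, each of these subspaces contains at most $(2\abs{A}N)^d$ elements of $A^N$. Every subword of $\bb a$ is the image under $c$ of a window of $g$, so
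\[
	p_{\bb a}(N) \leq (2\abs{A})^d\, N^{d^2+d}\,. \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:rmk}

The shift $m$ mattered only in the case of polynomials, so it can be replaced by arbitrary real parameters. Below, GP maps in several variables are defined as before, starting from polynomials in those variables.

\begin{proposition}\label{prop:param}
Let $g \colon \RR^k \times \NN_0 \to \RR$ be a GP map. There is $d \in \NN$ such that, for each finite set $A \subseteq \RR$ and each $N \geq 2$, at most $(2\abs{A})^d N^{d^2+d}$ elements of $A^N$ have the form $(g(\beta,n))_{n \in [N]}$ with $\beta \in \RR^k$.
\end{proposition}

\begin{proof}
Repeat Section~\ref{sec:proof} with the vectors $(g(\beta,n))_{n \in [N]}$, $\beta \in \RR^k$, in the role of windows. If $g$ is a polynomial of degree less than $d$, these vectors lie in the span of $(n^i)_{n \in [N]}$, $0 \leq i < d$. The remaining steps are unchanged.
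\end{proof}

Bounds for parametric families were obtained earlier in \cite[Prop.\ 15.3]{AK} and \cite[Sec.\ 3]{KM}. Taking as parameters the shift and all the coefficients in a formula for $g$, we see that the constants in Theorem~\ref{thm:A} depend only on the shape of the formula and on the number of values of $g$.

Our exponent is explicit but wasteful, since $d$ is roughly squared at each operation. No single exponent works for all bracket words \cite[Sec.\ 12]{AK}, and we have not tried to find the best one for a given word.

\end{document}
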